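\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Int}{int}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Existence and Optimal Regularity of Event Horizons\\ for Stationary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eskin and Hall proved that a stationary metric in two space dimensions, whose ergosphere is a regular Jordan curve around a sink, has an event horizon that is $C^1$ away from its corners. We prove existence in every dimension with no regularity condition on the ergosphere, and we find the optimal regularity in dimension two. If the ergosphere is regular, or the metric is analytic, the horizon is a finite union of closed $C^2$ arcs, and for each $k$ it is $C^k$ outside a finite set. For a regular Jordan ergosphere the number of corners is at most half the number of characteristic points. Examples show that these statements are sharp. For a sink in a uniform stream in $\R^n$, a corner appears exactly when the Mach number of the stream exceeds $(n-1)^2/(n+1)^2$.
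\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $[g_{jk}(x)]_{j,k=0}^n$ be a metric of signature $(+1,-1,\dots,-1)$ whose coefficients depend on $x\in\R^n$ but not on the time $x_0$. With $[g^{jk}]$ the inverse matrix and $g$ the determinant, its wave equation is
\begin{equation}\label{wave}
\sum_{j,k=0}^n\frac1{\sqrt{|g|}}\frac{\partial}{\partial x_j}
\Big(\sqrt{|g|}\,g^{jk}\frac{\partial U}{\partial x_k}\Big)=0 .
\end{equation}
Equations of this form govern sound in a moving fluid and light in a moving dielectric \cite{Unruh,Visser,BLV}. Their black holes are called analogue black holes. Neither the Einstein equations nor an energy condition is assumed.

We enclose the singularities of the metric in a set $K$, the closure of a nonempty bounded open set with smooth boundary. On a neighborhood of $\R^n\setminus\Int K$ the metric is $C^\infty$, and we assume
\begin{equation}\label{A1}
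g^{00}>0,\qquad\qquad g_{00}(x)>0\ \text{ for } |x|\ge R,
\end{equation}
where $K\subset\{|x|<R\}$. The first inequality is the usual time orientation (cf.\ \cite{EH18}). The second says that the \emph{ergoregion} $\{g_{00}<0\}$ and the \emph{ergosphere} $S=\{g_{00}=0\}\setminus K$ are bounded. We also assume that $K$ is \emph{trapped}, i.e.\ that its outward conormal $\nu$ satisfies
\begin{equation}\label{A2}
\sum_{j,k=1}^n g^{jk}\nu_j\nu_k>0,\qquad \sum_{j=1}^n g^{0j}\nu_j<0\qquad\text{on }\partial K .
\end{equation}
If the second sign is reversed, the substitution $x_0\to-x_0$ turns each result below into one about white holes.

Let $E$ be the set of $x$ from which a forward causal curve reaches $\{|x|>R\}$. The \emph{black hole} is $B=\R^n\setminus E$ and its \emph{event horizon} is $\Gamma=\partial B$. A \emph{corner} is a point at which $\Gamma$ has no tangent hyperplane. The points of $Z=\Gamma\cap S$ are called \emph{contact points}. A hypersurface with conormal $\nu$ is \emph{characteristic} at a point if $\sum_{j,k=1}^n g^{jk}\nu_j\nu_k=0$ there.

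Eskin \cite{Esk10} found a smooth horizon for $n=2$ when $S$ is a nowhere characteristic Jordan curve. Eskin and Hall \cite[Theorem 1.1]{EH16} allowed characteristic points. They assume a singularity of acoustic type at the origin, with radial velocity $b_1(\theta)/r$ and $b_1<0$. On a small circle the two sums in \eqref{A2} are then $b_1^2/r^2+O(1)$ and $b_1/r+O(r)$. So their setting is a special case of \eqref{A1}, \eqref{A2} and
\begin{equation}\label{J}
\begin{gathered}
n=2,\quad K\text{ is a disc},\quad S\text{ is a Jordan curve around }K,\\
dg_{00}\ne0\text{ on }S .
\end{gathered}
\end{equation}
They construct a horizon that is $C^1$ away from its corners. It has finitely many arcs when the characteristic part of $S$ has finitely many components. In general it comes from a countable procedure, and their theorem gives no count of the corners, although the analysis in \cite[\S3.3]{EH16} suggests that corners should not accumulate. Annular ergoregions are treated in \cite{EH18}, and axisymmetric metrics in \cite{Esk20}, when the ergosphere is everywhere or nowhere characteristic.

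Our first theorem removes \eqref{J} from the existence statement.

\begin{theorem}\label{T1}
Let $n\ge2$ and assume \eqref{A1}, \eqref{A2}.
\begin{enumerate}
\item[(a)] $B$ is compact and $K\subset\Int B$. It is the largest bounded set that no forward causal curve leaves. It has finitely many components, each with connected boundary.
\item[(b)] $\Gamma$ is locally the graph of a semiconvex function. From each of its points starts a zero-energy null geodesic that stays on $\Gamma$ forever. The corners lie in the ergoregion and form a countably $(n-2)$-rectifiable set. On the rest of $\Gamma$ the conormal is continuous and characteristic.
\item[(c)] If $\{g_{00}>0\}\setminus K$ is connected, each component $B_i$ of $B$ has the same Euler characteristic as $B_i\cap K$. If moreover $K$ is a ball, then $\Gamma$ is one Jordan curve for $n=2$, and one sphere together with possibly some tori for $n=3$.
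\end{enumerate}
\end{theorem}

The main result is the following. Under \eqref{J}, let $\tau$ be the counterclockwise tangent of $S$ and put $Q=g_{01}\tau^1+g_{02}\tau^2$. The zeros of $Q$ are the characteristic points of $S$.

\begin{theorem}\label{T2}
Let $n=2$ and assume \eqref{A1}, \eqref{A2}. Suppose that at each contact point either $dg_{00}\neq0$ or the metric is real analytic near that point.
\begin{enumerate}
\item[(a)] $\Gamma$ is a finite union of closed arcs, each $C^2$ up to its endpoints. In particular the number $N$ of corners is finite.
\item[(b)] For every finite $k$, $\Gamma$ is $C^k$ outside a finite set. If the metric is analytic near $\Gamma$, then $\Gamma$ is analytic outside a finite set.
\item[(c)] If \eqref{J} holds, $Q$ changes sign at least $2N$ times around $S$. Thus $N$ is at most half the number of characteristic points of $S$, and $N=0$ if $Q$ does not change sign.
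\end{enumerate}
\end{theorem}

Theorem \ref{T2} is sharp in each respect. One cannot replace $C^2$ by $C^{2,\alpha}$ in (a), even for analytic metrics, or take $k=\infty$ in (b). The bound in (c) is attained for every $N$. If $dg_{00}$ vanishes at one single point of $S$, there can be infinitely many corners. For $n=3$ there can be infinitely many curves of corners although $S$ is regular. We also settle the case $\epsilon\le1/9$ of the acoustic example in \cite[\S\S4.2--4.3]{EH16}, where the presence of a corner was left undecided.

Parts (a) and (b) of Theorem \ref{T1} adapt standard causality theory. Generators, semiconvexity and differentiability of general horizons are treated in \cite{HE,BK,CDGH}, and we claim no novelty for the method. General horizons can be nondifferentiable on a dense set \cite{CG}. Hounnonkpe and Minguzzi \cite{HM} prove smoothness of stationary horizons under the null energy condition, which is not available here. The description of causal curves as navigation in a current is developed in \cite{CJS}. It makes $\Gamma$ the boundary of an attainable set, and for \emph{generic} control systems on surfaces the singularities of such boundaries were classified by Davydov \cite{Dav89,Dav94}. Theorem \ref{T2} needs no genericity: the characteristic points may be infinitely many and infinitely degenerate.

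Section \ref{S2} collects facts about causal curves and proves a comparison lemma. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}. The examples, all of them acoustic metrics, are in Section \ref{S5}.

\section{Null geodesics and causal paths}\label{S2}

\subsection{Causal paths}

For $1\le j,k\le n$ put $v^j=g^{0j}/g^{00}$ and $h^{jk}=v^jv^k-g^{jk}/g^{00}$. By the signature condition, $[h^{jk}]$ is the inverse of a Riemannian metric $h$. With $t=x_0$, the symbol of \eqref{wave} and the metric are
\[
g^{00}\big[(\xi_0+v\cdot\xi)^2-|\xi|_h^2\big],\qquad
\frac1{g^{00}}\big[dt^2-|dx-v\,dt|_h^2\big].
\]
In particular $g_{00}$ is a positive multiple of $1-|v|_h^2$.

A locally Lipschitz path $x(t)$ is \emph{causal} if $|\dot x-v(x)|_h\le1$ almost everywhere. These paths are the projections of the forward causal curves. The largest value of $\xi\cdot\dot x$ over causal velocities is
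\[
H(x,\xi)=v(x)\cdot\xi+|\xi|_h .
\]
Forward null bicharacteristics are the Hamiltonian trajectories of $H$, with $\xi_0=-H$. As in \cite{EH16}, those with $\xi_0=0$ are said to have \emph{zero energy}.

Condition \eqref{A2} says that $H(x,\nu)<0$ on $\partial K$, so no causal path leaves $K$. We may therefore modify $v$ and $h$ inside $K$, without changing $E$, so that they are smooth on all of $\R^n$.

Causal paths are the solutions of $\dot x=v(x)+[h^{jk}(x)]^{1/2}\alpha(t)$ with $\alpha$ measurable and $|\alpha|\le1$. For fixed $\alpha$ they depend continuously on the initial point, so $E$ is open. The sets of causal velocities are convex, so a locally uniform limit of causal paths is causal.

Where $|v|_h<1$, any smooth arc traversed slowly enough is causal. Hence each component of $\{|v|_h<1\}$ lies entirely in $E$ or entirely in $B$, and
\begin{equation}\label{super}
|v|_h\ge1\quad\text{on }\Gamma .
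\end{equation}
For the same reason $\{|x|\ge R\}\subset E$, and from any point of $E$ one can travel arbitrarily far along a causal path lying in $E$. It follows that $E$ is connected, that $B$ is compact, and that $B$ is the largest bounded set that no causal path leaves.

\begin{lemma}\label{comp}
Let $D$ be compact. Suppose that near each point of $\partial D\setminus B$ we have $D=\{\Phi\le0\}$, where $\Phi$ is smooth, $d\Phi\ne0$, and $H(x,d\Phi)\le0$ on $\{\Phi=0\}$. Then $D\subset B$.
\end{lemma}

\begin{proof}
Otherwise some causal path in $E$ starts in $D$ and ends outside $D$. Let $t_1$ be the last time it is in $D$. Then $x(t_1)\in\partial D\setminus B$. Near this point the smooth function $H(x,d\Phi(x))$ is at most $C|\Phi|$, so $\frac d{dt}\Phi(x(t))\le C|\Phi(x(t))|$. By Gronwall's inequality $\Phi(x(t))\le0$ for a short time after $t_1$, a contradiction.
\end{proof}

\subsection{Short light cones}\label{cones}

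Let $\Lambda(q)$ be the set of points of the slab $-2T<t<0$ from which a forward causal curve goes to $(0,q)$. We use the standard description of light cones in a convex normal neighborhood \cite[\S4.5]{HE}. If $T>0$ is small, the following holds for all $|q|\le R$.
\begin{itemize}
\item The boundary of $\Lambda(q)$ in the slab is a smooth null hypersurface that depends smoothly on $q$.
\item Interior points of $\Lambda(q)$ are joined by timelike curves to $(0,q)$, and hence to all points near $(0,q)$.
\item A causal curve from a boundary point to $(0,q)$ is a null geodesic, and its covector is conormal to $\partial\Lambda(q)$.
\end{itemize}
The slices $L(q)=\{x:(-T,x)\in\Lambda(q)\}$ form a compact family of smooth compact domains. So there is $r_0>0$ such that each boundary point of each $L(q)$ is touched from inside by a Euclidean ball of radius $r_0$.

\section{Existence of the black hole}\label{S3}

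Recall that $u(z)$ is \emph{semiconvex} if $u+C|z|^2$ is convex for some $C$.

\begin{lemma}\label{gen}
From each $p\in\Gamma$ starts a zero-energy null geodesic that stays on $\Gamma$ for all $t\ge0$. Moreover, $E$ contains an open ball of radius $r_0$ whose boundary passes through $p$ and is characteristic at $p$.
\end{lemma}

\begin{proof}
Take $p_j\in E$ with $p_j\to p$. From $p_j$ follow a causal path until it first meets $|x|=R$, and then remain at rest. These paths lie in $E$ and are uniformly Lipschitz. A subsequence converges to a causal path $x(t)$, $t\ge0$, in $\overline E$. This path starts at $p\in B$ and cannot leave $B$, so it lies on $\Gamma$.

Let $q=x(T)$. Since $q\in\overline E$, all interior points of $\Lambda(q)$ project into $E$. So the line $\R\times\{p\}$ misses $\Int\Lambda(q)$, while it contains the point $(-T,p)\in\Lambda(q)$. It is therefore tangent to $\partial\Lambda(q)$ at that point, i.e.\ the conormal there has $\xi_0=0$. By \S\ref{cones}, $x|_{[0,T]}$ is a zero-energy null geodesic. The same argument applies on every interval $[t,t+T]$.

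Finally, $\Int L(q)\subset E$, and $\partial L(q)$ passes through $p$ and is characteristic there. Take the ball that touches $\partial L(q)$ from inside at $p$.
\end{proof}

\begin{lemma}\label{graph}
Let $p\in\Gamma$, and let $(z,y)\in\R^{n-1}\times\R$ be coordinates near $p$ in which $v(p)$ is a positive multiple of $\partial_y$. Then near $p$ we have $B=\{y\ge u(z)\}$ with $u$ semiconvex. Where $u$ is differentiable, $H(x,du-dy)=0$.
\end{lemma}

\begin{proof}
Such coordinates exist by \eqref{super}. Constant velocities close to $v(p)$ are causal near $p$. So there is an open cone $V$ around $\partial_y$ such that, within a small coordinate ball, $x\in B$ implies $x+V\subset B$ and $x\in\overline E$ implies $x-V\subset E$. Since $p\in B\cap\overline E$, it follows that $B=\{y\ge u(z)\}$ near $p$, with $u$ Lipschitz.

By Lemma \ref{gen} the graph is touched from below at each point by a ball of fixed radius. This remains true in the new coordinates, with a smaller radius. The slope of the ball at the touching point is bounded by the Lipschitz constant of $u$. Hence, locally and with one constant $C$, each $z_0$ has a vector $\ell$ such that
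\[
u(z)\ge u(z_0)+\ell\cdot(z-z_0)-C|z-z_0|^2 .
\]
Thus $u+C|z|^2$ is convex.

At a point of differentiability, $\nu=du-dy$ is conormal to the ball of Lemma \ref{gen}, so $(v\cdot\nu)^2=|\nu|_h^2$. The forward flow of $v$ preserves $B$, so $v\cdot\nu\le0$. Hence $H(x,\nu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) A slight enlargement of $K$ is still trapped, so $K\subset\Int B$ by Lemma \ref{comp}. By Lemma \ref{graph}, $\Gamma$ is a compact Lipschitz hypersurface, and it has finitely many components $\Gamma_i$. By the Jordan--Brouwer theorem each $\Gamma_i$ bounds a compact region $B_i$. Since $E$ is connected and unbounded, $B_i\subset B$. By Lemma \ref{graph}, $B_i$ is open in $B$. Every component of $B$ meets $\Gamma$, so the $B_i$ are exactly the components. The other assertions were proved in Section \ref{S2}.

(b) We use three properties of a semiconvex function on $\R^{n-1}$ \cite[Chapters 3, 4]{CS}. It is differentiable outside a countably $(n-2)$-rectifiable set. Its gradient is continuous on the set where it exists. Its subdifferential at any point is the convex hull of the limits of nearby gradients, and it is differentiable when this set is a single point.

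If $p\in Z$, then $|v(p)|_h=1$, so the solutions of $H(p,\xi)=0$ form a single ray. Hence $du$ has only one limit at $p$, and $p$ is not a corner. Together with \eqref{super} and Lemmas \ref{gen} and \ref{graph}, this proves (b).

(c) Now $\{g_{00}>0\}\setminus K\subset E$, so $v\neq0$ on the compact set $B\setminus\Int K$. For small $t>0$ the time-$t$ map of $v$ therefore has no fixed point there. It maps each of $B_i$ and $B_i\cap K$ into itself, and on each it is homotopic to the identity. By the Lefschetz--Hopf theorem \cite[VII.6]{Dold}, both Euler characteristics equal its fixed point index on $B_i\cap\Int K$.

If $K$ is a ball, then $\chi(B_i)=1$ for the component containing $K$, and $\chi(B_i)=0$ for the others. For $n=2$ each $B_i$ is a disc, so there are no others. For $n=3$, $\Gamma_i$ is a connected orientable surface with $\chi(\Gamma_i)=2\chi(B_i)$.
\end{proof}

\section{The event horizon in two space dimensions}\label{S4}

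\subsection{Coordinates near the horizon}

Let $n=2$, and orient $\Gamma$ so that $B$ is on its left. Near $p\in\Gamma$, the integral curves of $v$ and their $h$-orthogonal trajectories form a coordinate net. So there are positively oriented coordinates $(s,y)$ centered at $p$ with $v=\beta\partial_y$, $\beta>0$, and $h^{sy}=0$. They can be taken analytic if the metric is. We work in a rectangle where $B=\{y\ge u(s)\}$, and write $s\in Z$ when $(s,u(s))\in Z$.

In these coordinates $H(x,q\,ds-dy)=(h^{ss}q^2+h^{yy})^{1/2}-\beta$. This has the sign of $\frac12q^2-W$, where
\[
W(s,y)=\frac{\beta^2-h^{yy}}{2h^{ss}}
\]
is a smooth positive multiple of $-g_{00}$. So a region $\{y\ge\phi(s)\}$ satisfies the inequality of Lemma \ref{comp} exactly when
\begin{equation}\label{sub}
\tfrac12\phi'^2\le W(s,\phi).
\end{equation}
The semiconvex function $u$ has one-sided derivatives $u'_-\le u'_+$, which are the one-sided limits of $u'$. By Lemma \ref{graph},
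\begin{equation}\label{HJ}
\tfrac12u'_\pm(s)^2=W(s,u(s))\quad\text{for all }s .
\end{equation}
At a contact point $u'_\pm=0$, and the nonnegative function $W(s,u(s))$ has a minimum. Hence
\begin{equation}\label{contact}
u'=W=W_s=0\quad\text{on }Z .
\end{equation}

\begin{lemma}\label{arc}
A component of $\Gamma\setminus Z$ contains at most one corner. It is $C^\infty$ elsewhere, and also up to the corner from each side. It is analytic in the same sense if the metric is. A component with a corner is an open arc with endpoints in $Z$, on which $u'<0$ before the corner and $u'>0$ after it.
\end{lemma}

\begin{proof}
Off $Z$, each one-sided derivative is one of the two nonzero numbers $\pm\sqrt{2W}$. Since $u'$ has one-sided limits, on each side of any point $u$ solves one of the two smooth (or analytic) equations $u'=\pm\sqrt{2W(s,u)}$. So the corners are isolated, and the sign of $u'$ changes exactly at the corners. Since $u'_-\le u'_+$, it always changes from $-$ to $+$.

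This sign is that of the $h$-inner product of $v$ with the oriented tangent of $\Gamma$, so it does not depend on the chart. It can therefore change at most once along an arc, and never along a closed curve.
\end{proof}

It remains to study $u$ on each side of a contact point, which we place at the origin. By reflection it suffices to consider $s\ge0$.

\subsection{The case when contact points do not accumulate}

The next lemma needs no hypothesis on the ergosphere.

\begin{lemma}\label{isol}
Suppose $0\in Z$ and $(0,\delta)\cap Z=\varnothing$. Then, after decreasing $\delta$, we have $u\in C^2[0,\delta)\cap C^\infty(0,\delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{arc} we may assume that $u$ is smooth and $u'\ne0$ on $(0,\delta)$. By \eqref{HJ} and \eqref{contact}, $u'^2\le C(s^2+|u|)$. So $M(s)=\max_{[0,s]}|u'|$ satisfies $M^2\le C(s^2+sM)$, and therefore $|u'|\le C's$.

Introduce a parameter $t$ by $ds/dt=u'(s)$. By the last bound, $s\to0$ corresponds to $t\to+\infty$ or to $t\to-\infty$. Differentiating \eqref{HJ} twice, we find that $z=u''$ solves the Riccati equation
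\begin{equation}\label{ric}
\frac{dz}{dt}=-z^2+W_y\,z+\big(W_{ss}+2W_{sy}u'+W_{yy}u'^2\big).
\end{equation}
Its coefficients have finite limits as $s\to0$. The substitution $(t,z)\to(-t,-z)$ gives an equation of the same type, so we may assume $t\to+\infty$.

There is $z_*>0$ such that $dz/dt\le-z^2/2$ whenever $|z|\ge z_*$. Hence $z$ is bounded above. It also stays above $-z_*$, since otherwise it would reach $-\infty$ in finite time.

Suppose $\liminf z<\limsup z$. Choose a level strictly between them that is not a root of the limiting quadratic polynomial in \eqref{ric}. For large $t$, $z$ can cross this level in only one direction, a contradiction. So $u''$ has a finite limit as $s\to0$.
\end{proof}

\subsection{The case when contact points accumulate}

Here we use that $B$ is the \emph{largest} bounded set from which there is no escape.

\begin{lemma}\label{bump}
Let $a<b$ belong to $Z$. Let $f$ be smooth on $[a,b]$, with $f=u$ and $f'=0$ at both endpoints. Suppose that for some $\eta>0$ we have $|f''|\le\eta$, that the set
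\[
\{a\le s\le b,\ 0\le f(s)-y\le\eta(b-a)^2\}
\]
lies in the chart, and that $W\ge18\eta\,(f(s)-y)$ on this set. Then $u<f$ on $(a,b)$.
\end{lemma}

\begin{proof}
Let $d=\min(s-a,b-s)$ and $\psi=(s-a)^2(b-s)^2/(b-a)^2$. Then $d^2/4\le\psi\le d^2$, $|\psi'|\le2d$ and $|f'|\le\eta d$. The function $\phi=f-\eta\psi$ satisfies \eqref{sub}, because
\[
\tfrac12\phi'^2\le\tfrac92\eta^2d^2\le18\eta^2\psi\le W(s,\phi).
\]
Let $D=\{a\le s\le b,\ \phi(s)\le y\le u(s)\}$. At a point of $\partial D\setminus B$ we have $y<u(s)$. Since $\phi=u$ at $a$ and $b$, this forces $a<s<b$, and near the point $D=\{y\ge\phi\}$. Lemma \ref{comp} gives $D\subset B$. Thus $u\le\phi<f$ on $(a,b)$.
\end{proof}

\begin{lemma}\label{accum}
Suppose that $Z$ accumulates at $0$ from the right and that $dg_{00}\ne0$ at the origin. Then for every finite $k$ there is $b>0$ with $u\in C^k[0,b]$.
\end{lemma}

\begin{proof}
By \eqref{contact}, $\kappa=W_y(0,0)\ne0$. So $W=G(s,y)(y-f(s))$ with $G,f$ smooth and $G(0,0)=\kappa$. On $Z$ we have $u=f$ and $f'=0$. Since $Z$ accumulates at $0$, also $f''(0)=0$.

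Suppose $\kappa<0$. Take three points $s_3<s_2<s_1$ of $Z$ close to $0$. Lemma \ref{bump} applies on $[s_3,s_1]$ with $\eta=|\kappa|/36$, and gives $u(s_2)<f(s_2)$, which is false. Hence $\kappa>0$.

Solve $W(s,y)=q^2/2$ for $y=y(s,q)$, and let $Y(s,q)$ be the value of $W_s+qW_y$ at $(s,y(s,q))$. We use the classical lift of an implicit differential equation (cf.\ \cite{Dav94}, \cite[\S2.3]{EH16}):
\begin{equation}\label{sys}
\dot s=q,\qquad \dot q=Y(s,q).
\end{equation}
Since $y(s,q)=O(s^2+q^2)$ and $W_{ss}(0,0)=-\kappa f''(0)=0$, we have $Y=\kappa q+O(s^2+q^2)$. So the linearization has eigenvalues $0$ and $\kappa$, and its kernel is the $s$-axis. By the center manifold theorem \cite{Kel}, there is a $C^k$ function $c(s)$ near $0$ such that
\[
c(0)=c'(0)=0,\qquad Y(s,c(s))=c'(s)c(s).
\]
Along solutions of \eqref{sys}, the difference $w=q-c(s)$ satisfies
\[
\dot w=Y(s,q)-Y(s,c(s))-c'(s)w .
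\]
Hence $w\dot w\ge\frac\kappa2w^2$ in a small bounded neighborhood $\mathcal U$ of the origin. Therefore $w=0$ at every point whose forward orbit stays in $\mathcal U$.

Choose $b\in Z$, $b>0$, so small that $(s,u'_\pm(s))\in\mathcal U$ for $0\le s\le b$. Let $s_0\in[0,b]$, and let $q_0$ be either of $u'_\pm(s_0)$. If $s_0\in Z$, then $(s_0,q_0)$ is an equilibrium, by \eqref{contact}. If $s_0\notin Z$, move from $s_0$ in the direction given by the sign of $q_0$ up to the next point of $Z$, which lies in $[0,b]$. By Lemma \ref{arc} no corner is met and $u'$ keeps its sign. On this interval \eqref{HJ} gives $u'u''=Y(s,u')$. So the graph of $u'$ over the interval is the forward orbit of $(s_0,q_0)$, and it tends to an equilibrium.

In both cases the forward orbit stays in $\mathcal U$. Thus $u'_\pm=c$ on $[0,b]$.
\end{proof}

\begin{lemma}\label{analytic}
Suppose that $Z$ accumulates at $0$ from the right and that the metric is analytic near the origin. Then $u\equiv0$ on some interval $[0,b]$, $b>0$.
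\end{lemma}

\begin{proof}
If $W\equiv0$, this follows from \eqref{HJ}. Otherwise we use the Weierstrass preparation theorem and Puiseux's theorem. Near the origin, the zeros of $W$ with $0<s<\delta$ form finitely many graphs $y=\gamma(s)$ of convergent Puiseux series. For each of them, either $\gamma\equiv0$ or $\gamma'\neq0$ on $(0,\delta)$. One of these graphs contains contact points with abscissas $s_1>s_2>\dots\to0$.

Suppose $\gamma'\ne0$ for this graph. Every zero of $u-\gamma$ in $(0,\delta)$ is a contact point, so there $(u-\gamma)'=-\gamma'$ has one fixed sign. A continuous function with this property has at most one zero, a contradiction. Hence $\gamma\equiv0$, and $W=yG(s,y)$ with $G$ analytic. After decreasing $\delta$ and renumbering the $s_j$, there are three cases.

If $G(s,0)\equiv0$, then $|u'_\pm|\le C|u|$, so $u\equiv0$.

If $G(s,0)<0$ on $(0,\delta)$, apply Lemma \ref{bump} on $[s_3,s_1]$ with $f=0$ and $\eta$ small. It gives $u(s_2)<0$, so this case does not occur.

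If $G(s,0)>0$ on $(0,\delta)$, note that $\phi=0$ satisfies \eqref{sub}. Lemma \ref{comp} with $D=\{0\le s\le s_1,\ 0\le y\le u(s)\}$ gives $u\le0$ on $[0,s_1]$. Near a zero of $u$ in $(0,s_1)$, the inequality $uG(s,u)\ge0$ gives $u\ge0$. So the zero set of $u$ is open and closed in $(0,s_1)$. It contains $s_2$, so it is the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a), (b)]
Fix $k\ge2$. By Lemmas \ref{arc}, \ref{isol}, \ref{accum} and \ref{analytic}, each $p\in\Gamma$ has a neighborhood in $\Gamma$ made of two closed $C^2$ arcs that meet at $p$ and are $C^k$ away from $p$. For an analytic metric they are analytic away from $p$. Finitely many such neighborhoods cover $\Gamma$.
\end{proof}

\subsection{The number of corners}

Assume \eqref{J}, and let $\Omega$ be the open region bounded by $S$. Then $\{g_{00}>0\}\setminus K$ is the exterior of $S$. So $B\subset\overline\Omega$, and $\Gamma$ is a Jordan curve by Theorem \ref{T1}(c). We have $Q=h(v,\tau)/g^{00}$. Since $|v|_h=1$ on $S$, this vanishes exactly at the characteristic points of $S$. By \eqref{contact}, these include all the contact points.

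\begin{lemma}\label{count}
Suppose a component of $\Gamma\setminus Z$ runs from $a$ to $b$ and contains a corner. Then the counterclockwise open arc $I$ of $S$ from $a$ to $b$ is a component of $S\setminus Z$. It contains a point where $Q<0$ followed by a point where $Q>0$.
\end{lemma}

\begin{proof}
If $a=b$, then $Z=\{a\}$ and $I=S\setminus\{a\}$. Otherwise the component is a crosscut of $\Omega$. It divides $\Omega$ into two domains, and the one on its right is bounded by the crosscut and $\overline I$. The connected set $\Int B$ lies in the one on its left. Hence $B\cap I=\varnothing$, which proves the first assertion.

In the chart at a contact point we have $W_y\ne0$ and $B\subset\overline\Omega$. So $\overline\Omega=\{y\ge f(s)\}$ with $f\le u$ and $f(0)=u(0)=0$, and $Q$ has the sign of $f'$. Just after $a$ we have $u'<0$ by Lemma \ref{arc}, so $f\le u<0$ there. Hence $f'<0$ at points of $I$ arbitrarily near its beginning. Just before $b$ we have $u'>0$, so again $f\le u<0$. Hence $f'>0$ at points of $I$ arbitrarily near its end.
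\end{proof}

Different corners give arcs $I$ with different initial points, and these arcs are therefore disjoint. We obtain $2N$ points in cyclic order on $S$ at which the signs of $Q$ alternate. This completes the proof of Theorem \ref{T2}.

\section{Acoustic metrics and sharpness}\label{S5}

In this section $h$ is Euclidean, so the metric is the acoustic metric of the flow $v$ with sound speed $1$.

\subsection{A sink in a uniform stream}

Consider the incompressible potential flow
\begin{equation}\label{flow}
v=-A\frac{x}{|x|^n}-\epsilon e_1,\qquad x\in\R^n\setminus\{0\},\quad 0<\epsilon<1,\quad A>0 .
\end{equation}
Conditions \eqref{A1} and \eqref{A2} hold with $K$ a small ball. By a dilation we may take $A=1-\epsilon$.

For $n=2$ this is, up to a rotation, the example of \cite[\S4.2]{EH16}. Eskin and Hall found that the upstream characteristic point is a spiral for $\epsilon>1/9$, and deduced that there is a corner. For $\epsilon<1/9$ it is a node, and they list several possible phase portraits, with and without a corner.

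\begin{theorem}\label{T3}
Let $\epsilon_n=(n-1)^2/(n+1)^2$. The horizon of \eqref{flow} is a $C^2$ hypersurface if $\epsilon\le\epsilon_n$, and has exactly one corner if $\epsilon>\epsilon_n$. If $\epsilon=\epsilon_n$, its meridian passes through $e_1$, and for no $\alpha>0$ is it $C^{2,\alpha}$ up to $e_1$ from either side.
\end{theorem}

\begin{proof}
Write $x=(x_1,x')$. The map $x\mapsto(x_1,|x'|)$ sends causal paths to causal paths of the restriction of $v$ to the $(x_1,x_2)$-plane. Conversely, these planar paths are causal in $\R^n$. So $B$ is obtained by rotating the planar black hole, and we work in the plane.

\emph{The ergosphere.} In polar coordinates, with $\varrho=Ar^{1-n}$,
\[
v=-(\varrho+\epsilon\cos\theta)\,\hat r+\epsilon\sin\theta\,\hat\theta .
\]
The equation $|v|=1$ has the single, simple, positive root $\varrho=-\epsilon\cos\theta+(1-\epsilon^2\sin^2\theta)^{1/2}$. So \eqref{J} holds. Along $S$ we have $\varrho'(\varrho+\epsilon\cos\theta)=\epsilon\varrho\sin\theta$ and $r'/r=-\varrho'/((n-1)\varrho)$. Therefore
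\[
v\cdot(r'\hat r+r\hat\theta)=\frac{n}{n-1}\,\epsilon r\sin\theta .
\]
Thus $Q$ has exactly two zeros, both on the axis, and it changes from $-$ to $+$ only at $e_1$. By Theorem \ref{T2} there is at most one corner. By Lemma \ref{count} there is none if $e_1\in Z$.

\emph{Expansion at $e_1$.} Put $x=(1-y,s)$, so that $H(x,q\,ds-dy)$ equals
\[
F(s,y,q)=\sqrt{1+q^2}-\epsilon-A\,\frac{1-y+sq}{((1-y)^2+s^2)^{n/2}} .
\]
If $\phi\in C^2[0,\delta)$, $\phi(0)=\phi'(0)=0$ and $\phi''(0)=c$, then
\begin{equation}\label{P}
F(s,\phi,\phi')=\tfrac12P(c)s^2+o(s^2),\qquad P(c)=c^2-(n+1)Ac+nA .
\end{equation}
The polynomial $P$ has a real root if and only if $\epsilon\le\epsilon_n$.

\emph{The case $\epsilon>\epsilon_n$.} If $e_1$ were on $\Gamma$, Lemma \ref{isol} and \eqref{P} would give a real root of $P$. So $\Gamma$ meets the positive $x_1$-axis at a point not on $S$. By symmetry, a tangent line there would be orthogonal to $v$, and then $H=0$ would give $|v|=1$. So this point is a corner.

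\emph{The case $\epsilon\le\epsilon_n$.} Let $D$ be the disc with center $de_1$ and radius $\rho$, where
\[
d=\frac{n-1}{2n},\qquad \rho=\frac{n+1}{2n}.
\]
It contains the origin in its interior, and its boundary passes through $e_1$. At a boundary point $x=de_1+\rho\nu$, put $\lambda=\nu\cdot e_1$. Then $|x|^2=\rho^2+d^2+2\rho d\lambda$ and
\[
H(x,\nu)=1-\epsilon\lambda-\frac A{2\rho}\Big(|x|^{2-n}+(\rho^2-d^2)|x|^{-n}\Big).
\]
This is a strictly concave function of $\lambda\in[-1,1]$, and it vanishes at $\lambda=1$. Near $e_1$ we have $1-\lambda\sim s^2/(2\rho^2)$. So by \eqref{P} its derivative at $\lambda=1$ is
\[
-\rho^2P(1/\rho)=n\rho^2(\epsilon_n-\epsilon)\ge0 .
\]
Hence $H(x,\nu)<0$ on $\partial D\setminus\{e_1\}$. Lemma \ref{comp} gives $D\subset B$, so $e_1\in Z$ and there is no corner.

By Lemma \ref{arc}, $\Gamma$ is smooth off $Z$. At the points of $Z$, which lie on the axis, it is $C^2$ from each side by Lemma \ref{isol}, and the two curvatures agree by symmetry. So $\Gamma$ is $C^2$. The rotated hypersurface is also $C^2$, because $u(|x'|)$ is $C^2$ whenever $u$ is even and $C^2$.

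\emph{The case $\epsilon=\epsilon_n$.} Now $c_0=1/\rho=(n+1)A/2$ is a double root of $P$. Let $y=u(s)$ and $y=\phi(s)$ describe $\Gamma$ and $\partial D$ near $e_1$. Then $u''(0)=\phi''(0)=c_0$, so $w=\phi-u$ satisfies $0\le w=o(s^2)$.

Suppose $u\in C^{2,\alpha}[0,\delta)$ with $0<\alpha\le1$. On the segment joining $(s,u,u')$ to $(s,\phi,\phi')$ we then have
\[
F_q=\tfrac12(n-1)As+O(s^{1+\alpha}),\qquad F_y=-(n-1)A+O(s^2).
\]
Since $F(s,\phi,\phi')<0=F(s,u,u')$, it follows that $w'<(2/s+Cs^{\alpha-1})w$ for small $s>0$. So $s^{-2}w\exp(-Cs^\alpha/\alpha)$ is strictly decreasing. But it is nonnegative and tends to $0$ as $s\to0$, a contradiction.
\end{proof}

Taking $n=2$ and $\epsilon=1/9$, we see that $C^2$ is optimal in Theorem \ref{T2}(a), even for analytic metrics satisfying \eqref{J}.

\subsection{Radial flows with many singular points}

Let $n=2$, $s=\theta$, $y=-\log r$ and $v=-\sqrt{1+2W}\,\hat r$. Here $W(s,y)>-\frac12$ is smooth and $2\pi$-periodic in $s$. These are coordinates as in Section \ref{S4}, and $W$ is the function defined there. We take
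\[
W=G(s,y)\,(y+\psi(s))\quad\text{for }|y|\le1,
\]
where $0\le\psi\le\frac12$, $\psi(0)=0$, $0\le G\le\frac15$, and $G>0$ except possibly at $(0,0)$. We extend $W$ without new zeros so that $v=-\hat r/r$ for small and for large $r$. The singularity is then of the type assumed in \cite{EH16}, and $S$ is the smooth Jordan curve $y=-\psi(s)$.

The inward radial flow preserves $B$. By Lemma \ref{graph}, $\Gamma$ is therefore the graph of a periodic function $u$. By \eqref{super} and Lemma \ref{comp}, applied to the unit disc, $-\psi\le u\le0$. In particular the zeros of $\psi$ are contact points.

\begin{lemma}\label{test}
Let $a<b$ be consecutive zeros of $\psi$, with exactly one critical point $\sigma$ between them. Let $\bar G$ be the maximum of $G$ on $\{a\le s\le b,\ -\psi\le y\le0\}$. If $\Gamma$ has no corner over $(a,b)$, then $\sigma\in Z$ and $\psi(\sigma)\le\frac12\bar G(b-a)^2$.
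\end{lemma}

\begin{proof}
By Rolle's theorem $u'$ vanishes somewhere in $(a,b)$. This is a contact point by \eqref{HJ}, and it is $\sigma$ by \eqref{contact}. So $u(\sigma)=-\psi(\sigma)$. Also $|u'|\le(2\bar G\psi(\sigma))^{1/2}$ on $(a,b)$. Integrating from the nearer endpoint to $\sigma$ gives the inequality.
\end{proof}

\begin{theorem}\label{T4}
There are acoustic metrics satisfying \eqref{A1}, \eqref{A2} with each of the following properties.
\begin{enumerate}
\item[(a)] For a given $N\ge1$: condition \eqref{J} holds, $S$ has exactly $2N$ characteristic points, and $\Gamma$ has exactly $N$ corners.
\item[(b)] Condition \eqref{J} holds except that $dg_{00}$ vanishes at one point of the smooth curve $S$, and $\Gamma$ has infinitely many corners.
\item[(c)] Condition \eqref{J} holds, and $\Gamma$ is not $C^\infty$ outside any finite set.
\item[(d)] $n=3$, $dg_{00}\neq0$ on $S$, and the corners form infinitely many disjoint circles.
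\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $G=1/100$ and $\psi=\frac14(1-\cos Ns)$. The characteristic points are the $2N$ zeros of $\psi'$. Since $\frac12>\frac1{200}(2\pi/N)^2$, Lemma \ref{test} gives $N$ corners. By Theorem \ref{T2}(c) there are no others.

(b) Fix a smooth function $\zeta$ supported in $[0,1]$ and positive on $(0,1)$. We require that its only critical point in $(0,1)$ is $\frac12$, and that $\zeta(t)=1-(t-\frac12)^2$ near $\frac12$. On $[-\pi,\pi]$ let
\begin{equation}\label{psi}
\psi(s)=\sum_{j\ge1}\delta_j\,\zeta(2^js-1),\qquad 0<\delta_j\le2^{-j^2}.
\end{equation}
This function is smooth, and its $j$th term is supported in $I_j=[2^{-j},2^{1-j}]$. Take
\[
\delta_j=2^{-j^2},\qquad G=\tfrac1{10}\big(y^2+e^{-1/\sin^2(s/2)}\big).
\]
On $S$, $dW$ vanishes only at $(0,0)$. For the interval $I_j$ we have $\bar G\le\frac1{10}(\delta_j^2+e^{-4^j})\le\delta_j$. So the inequality of Lemma \ref{test} fails, and there is a corner over every $I_j$.

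(c) Take $G=\kappa=\frac15$. For integers $l_j\ge3$, put $\mu_j=\kappa/l_j$ and define $\delta_j$ by
\[
2\kappa\,4^j\delta_j=\mu_j(\kappa-\mu_j).
\]
Choose $l_j$ so large that $\delta_j<2^{-j^2}$. Let $\sigma_j$ be the midpoint of $I_j$. To \eqref{psi} add the terms $\eta_j(s-\sigma_j)^{l_j}$, each cut off to a small neighborhood of $\sigma_j$. We take $\eta_j\ne0$ so small that $\psi$ stays smooth and acquires no new critical points.

By Lemma \ref{accum}, $u\in C^2[0,b]$ for some $b>0$. The zeros of $u'$ accumulate at $0$, so $u''(0)=0$. For large $j$, Lemma \ref{test} gives $\sigma_j\in Z$. Comparing the quadratic terms of \eqref{HJ} at $\sigma_j$, we get $u''(\sigma_j)\in\{\mu_j,\kappa-\mu_j\}$. Since $u''(\sigma_j)\to0$, the value is $\mu_j$ for large $j$.

Put $t=s-\sigma_j$ and $w=u+\delta_j-\frac12\mu_jt^2$. Near $t=0$, equation \eqref{HJ} becomes
\[
\mu_j\,(tw'-l_jw)+\tfrac12w'^2=\kappa\eta_jt^{l_j}.
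\]
Suppose $w$ is $C^\infty$ near $0$. Then $w=O(t^3)$, and the equation shows successively that the Taylor coefficients of $w$ of orders $3,\dots,l_j-1$ vanish. At order $l_j$ it then gives $0=\kappa\eta_j$, which is false. So $u$ is not $C^\infty$ near $\sigma_j$ for any large $j$.

(d) Take the flow $v$ of (b), and multiply it by a compactly supported cutoff with values in $[0,1]$ that equals $1$ near the closed region bounded by $S$. This does not change $B$. Place the support in an open meridian half-plane of $\R^3$ and rotate. Add an axisymmetric azimuthal velocity $\omega$, compactly supported away from the axis, with $0\le\omega\le\omega_0<1$ and $\omega=\omega_0$ on the support of $v$.

The ergosphere is now $\{|v|^2=1-\omega_0^2\}$. By Sard's theorem we can choose $\omega_0$ so that $dg_{00}\ne0$ on it. Off the axis, causal paths project to causal paths of the half-plane, and these can be lifted. So the horizon is the surface of revolution of the curve in (b).
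\end{proof}

\end{document}
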